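\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\K{{\mathbb K}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathcal H}}
\def\la{\lambda}
\def\Proof{\noindent{\bf Proof.\ }}
\def\qed{\hfill\rule{6.5pt}{6.5pt}\medskip}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Spectrum of shuffle elements in Hecke algebras\\ of $B$ and $D$ types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n$ be the 1-shuffle element of the Hecke algebra of type $B_n$, that is, the sum of the standard basis elements over the shortest representatives of the cosets $B_n/B_{n-1}$. Ogievetsky and Petrova computed its spectrum for small $n$ and left the general case open. We find the eigenvalues and their multiplicities for all $n$ and all values of the parameters. The eigenvalues are labelled by horizontal strips in pairs of Young diagrams.

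We do the same for the higher shuffles, for the $D_n$ series, and for a deformation of the shuffle of the group $G(m,1,n)$. As an application, we prove that the move-to-front walk on the flags of a finite classical polar space is diagonalizable, and compute its spectrum and its exact spectral gap.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 20C08, 05E10, 60J10

\section{Introduction}
\label{sec:int}

Shuffle elements are the factors from which the symmetrizers of Hecke algebras are built. They owe their name to card shuffling: in the group algebra of the symmetric group, the 1-shuffle takes the top card of a deck and inserts it at an arbitrary place. The eigenvalues of this element are $0,1,\dots,n-2,n$ \cite{W}, and the multiplicity of $k$ is the number of permutations with $k$ fixed points \cite{P,DFP}.

In the Hecke algebra of type $A_{n-1}$, with relations $(T_i-q)(T_i+1)=0$, the 1-shuffle is
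\begin{equation}
Y_n=1+T_{n-1}+T_{n-2}T_{n-1}+\dots+T_1T_2\cdots T_{n-1}.
\label{Y}
\end{equation}
Lusztig \cite{L} proved that its eigenvalues are the $q$-numbers $[k]=1+q+\dots+q^{k-1}$ (cf.\ also \cite{B,IO}). Its eigenspaces are described in \cite{BCR}, and a weighted version is treated in \cite{ABGS}.

The present paper is concerned with the next classical series. The Hecke algebra of type $B_n$ has one more generator $T_0$, subject to $(T_0-Q)(T_0+1)=0$, and its 1-shuffle is
\begin{equation}
S_n=Y_n+(1+T_1+T_2T_1+\dots+T_{n-1}\cdots T_1)\,T_0T_1\cdots T_{n-1}.
\label{S}
\end{equation}
At $q=Q=1$ the spectrum of $S_n$ is given by the theory of hyperplane walks \cite{BHR}. Ogievetsky and Petrova \cite{OP} found the spectrum of the shuffle for all groups $G(m,1,n)$. For the Hecke algebra of type $B_n$ they computed it at small $n$ and put forward a conjecture about the general case. A recent account of this problem is given in \cite{Z}.

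The problem has a geometric side as well. When $q$ and $Q$ are the parameters of a finite polar space, $S_n$ is proportional to the transition operator of a random walk on its flags. This is one of the projection walks on buildings considered in \cite{BD} and \cite[Section 7]{M}. The type $A$ walk can be analyzed by means of a semigroup of flags \cite{B}, but the projection product in a building is not associative in general.

We solve the problem completely. The irreducible representations of the generic algebra of type $B_n$ are labelled by pairs of Young diagrams $\la=(\la^{(1)},\la^{(2)})$ with $n$ boxes in total. We show that the eigenvalues of $S_n$ in such a representation are
\begin{equation}
[k]+q^{n-1}\Bigl(Q\sum_{b\in\la^{(1)}/\mu^{(1)}}q^{c(b)}-\sum_{b\in\la^{(2)}/\mu^{(2)}}q^{c(b)}\Bigr).
\label{answer}
\end{equation}
Here $\la/\mu$ runs over the horizontal strips, $k$ is the number of boxes of the strip, and $c(b)$ is the content of a box. The multiplicity of (\ref{answer}) is an explicit nonnegative integer $d_\mu$ which depends only on $\mu$. This gives the characteristic polynomial of $S_n$ in the regular representation at all values of the parameters, including those where the algebra is not semisimple. We compute the spectrum directly in the normalization (\ref{S}), and do not restate the conjecture of \cite{OP} in these terms.

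The main point is to forget the quadratic relation for $T_0$. In type $A$, the product $Y_nY_{n-1}\cdots Y_{n-j+1}$ multiplied by $Y_n$ is a linear combination of two such products with scalar coefficients \cite{L,IO,BCR}. Relations of this shape for sums of simplices of a building appear in \cite{M}. For the elements $S_n$ we obtain a two-term relation in which one coefficient is a linear function of a Jucys-Murphy element.

Our use of this relation is close to the analysis of the random-to-random shuffle in type $A$ by Dieker and Saliola \cite{DS}, and of its $q$-analog in \cite{ABCCL}. Those papers concern a different operator. From them, and from the earlier ideas of Reiner and Wachs reported in \cite{BCR}, we borrow the plan of building the spectrum out of the zero eigenvalues in smaller rank by adding horizontal strips.

In the next Section we derive the identities satisfied by the shuffles. In Section \ref{sec:spec} we compute their spectrum. Section \ref{sec:polar} deals with diagonalizability and with polar spaces. The $D_n$ series and the groups $G(m,1,n)$ are treated in Sections \ref{sec:D} and \ref{sec:cyc}. The standard facts we need on cyclotomic Hecke algebras are stated in the Appendix.

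\section{Elements of shuffle calculus}
\label{sec:calc}

Let $\K$ be a commutative ring and let $q\in\K$ be invertible. We denote by $\HH_n$ the $\K$-algebra generated by $T_0,T_1,\dots,T_{n-1}$ subject to the braid relations of type $B_n$,
$$
T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(i\ge1),
$$
$$
T_iT_j=T_jT_i\quad(|i-j|\ge2),
$$
and to the Hecke condition $(T_i-q)(T_i+1)=0$ for $i\ge1$. No further condition is imposed on $T_0$. We put $\HH_0=\K$, and keep the same notation for an element of $\HH_l$, $l\le n$, and its image in $\HH_n$.

The Jucys-Murphy elements are defined by
\begin{equation}
X_1=T_0,\qquad X_{i+1}=q^{-1}T_iX_iT_i.
\label{JM}
\end{equation}
We use the following well known properties (cf.\ \cite{AK,GP}).
\begin{enumerate}
\item The elements $X_i$ commute with each other, and $X_l$ commutes with $\HH_{l-1}$.
\item Let $W_n=\langle s_0,\dots,s_{n-1}\rangle$ be the Coxeter group of type $B_n$, with $W_0=\{1\}$. For $w\in W_n$, the product $T_w$ of generators along a reduced word for $w$ does not depend on the word.
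\item For standard parabolic subgroups $W''\subset W'\subset W$, the shortest representatives of $W/W''$ are exactly the products of those of $W/W'$ and those of $W'/W''$. This factorization is unique, and the lengths add.
\end{enumerate}

\begin{definition}
\rm The {\it 1-shuffle} $S_n$ is the sum of $T_w$ over the shortest representatives of the cosets $W_n/W_{n-1}$. Explicitly,
\begin{equation}
S_n=\sum_{i=1}^n(1+q^{i-1}X_i)\,T_iT_{i+1}\cdots T_{n-1},\qquad S_0=0,
\label{S2}
\end{equation}
which is the element (\ref{S}). The {\it higher shuffles} are
$$
S_{n,k}=S_nS_{n-1}\cdots S_{n-k+1},\qquad S_{n,0}=1,\qquad S_{n,n+1}=0.
$$
\end{definition}

By property 3, $S_{n,k}$ is the sum of $T_w$ over the shortest representatives of $W_n/W_{n-k}$.

\begin{lemma}
\label{lem:sym}
We have $S_{n,k}T_i=q\,S_{n,k}$ for $n-k<i<n$.
\end{lemma}

\Proof The reflection $s_i$ commutes with $W_{i-1}$. Applying property 3 to the chain
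$$
W_{i-1}\subset W_{i-1}\times\langle s_i\rangle\subset W_{i+1},
$$
we see that $S_{i+1}S_i$ has the right factor $1+T_i$. Hence $S_{i+1}S_iT_i=q\,S_{i+1}S_i$. It remains to note that $T_i$ commutes with $S_l$ for $l<i$. \qed

The next lemma will give both the eigenvalues and their multiplicities.

\begin{lemma}
\label{lem:key}
Let $0\le r<n$, and let $u$ be an element of a right $\HH_n$-module such that $uT_i=qu$ for $r<i<n$. Then
\begin{equation}
u\,S_n=[n-r]\,u\,(1+q^rX_n)+u\,S_r\,T_rT_{r+1}\cdots T_{n-1}.
\label{key}
\end{equation}
\end{lemma}

\Proof The terms of (\ref{S2}) with $i\le r$ add up to $S_rT_r\cdots T_{n-1}$. By (\ref{JM}) we have $X_iT_i=q\,T_i^{-1}X_{i+1}$, and therefore
$$
q^{i-1}X_i\,T_i\cdots T_{n-1}=q^{n-1}\,T_i^{-1}\cdots T_{n-1}^{-1}\,X_n.
$$
So, for $i>r$ the $i$-th term of (\ref{S2}) sends $u$ to $q^{n-i}u+q^{i-1}uX_n$. Summation over $r<i\le n$ gives (\ref{key}). \qed

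Take $u=S_{n,j}$ and $r=n-j$ in (\ref{key}), and apply Lemma \ref{lem:sym} to the last term. We get the two-term relation mentioned in the Introduction:
\begin{equation}
S_{n,j}\,S_n=[j]\,S_{n,j}\,(1+q^{n-j}X_n)+q^j\,S_{n,j+1},\qquad 1\le j\le n.
\label{two}
\end{equation}

To iterate it, we introduce the symmetric polynomials
\begin{equation}
E^n_j(z_1,\dots,z_k)=[j]!\,\sum_{r=0}^jq^{r(n-j)}\qbin{k-r}{j-r}\,e_r(z_1,\dots,z_k),\qquad 0\le j\le k,
\label{E}
\end{equation}
and put $E^n_j(z_1,\dots,z_k)=0$ for $j>k$. Here $e_r$ is the elementary symmetric polynomial, $[j]!=[1][2]\cdots[j]$, and the brackets denote the Gaussian binomial coefficient. In particular, $E^n_0=1$ and
\begin{equation}
E^n_1(z_1,\dots,z_k)=[k]+q^{n-1}(z_1+\dots+z_k).
\label{E1}
\end{equation}
For $j,k\ge1$ these polynomials obey the recursion
\begin{equation}
\begin{split}
E^n_j(z_1,\dots,z_k)={}&[j]\,(1+q^{n-j}z_k)\,E^{n-1}_{j-1}(z_1,\dots,z_{k-1})\\
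&+q^jE^{n-1}_j(z_1,\dots,z_{k-1}).
\end{split}
\label{rec}
\end{equation}
Indeed, the terms containing $z_k$ agree by inspection. The other terms agree by the rule $\qbin{a}{b}=\qbin{a-1}{b-1}+q^b\qbin{a-1}{b}$ with $a=k-r$ and $b=j-r$.

\begin{proposition}
\label{pro:tri}
For $0\le j,k\le n$ we have
$$
S_{n,j}\,S_{n,k}-S_{n,k}\,E^n_j(X_{n-k+1},\dots,X_n)\ \in\ \sum_{l>k}S_{n,l}\,\K[X_1,\dots,X_n].
$$
\end{proposition}

\Proof The claim is evident if $j=0$ or $k=0$. Otherwise, multiply (\ref{two}) on the right by $S_{n-1,k-1}$. Since $X_n$ commutes with $\HH_{n-1}$, we obtain
$$
S_{n,j}S_{n,k}=S_n\Bigl([j]\,S_{n-1,j-1}S_{n-1,k-1}\,(1+q^{n-j}X_n)+q^j\,S_{n-1,j}S_{n-1,k-1}\Bigr).
$$
The claim follows by induction on $k$, with the help of (\ref{rec}). For $j=n$ the last term vanishes both here and in (\ref{rec}). \qed

\section{The spectrum of the shuffles}
\label{sec:spec}

Given $v_1,\dots,v_m\in\K$, the cyclotomic Hecke algebra $H_n$ is the quotient of $\HH_n$ by the relation
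$$
(T_0-v_1)\cdots(T_0-v_m)=0.
$$
The Hecke algebra of type $B_n$ is the case $m=2$, $(v_1,v_2)=(Q,-1)$. We keep $m$ and the $v_a$ arbitrary.

We write $\la\vdash n$ for an $m$-tuple $\la=(\la^{(1)},\dots,\la^{(m)})$ of Young diagrams with $|\la|=n$ boxes in total, and $f_\la$ for the number of its standard tableaux. To the box $b$ in row $r$ and column $c$ of $\la^{(a)}$ we attach
$$
c(b)=c-r,\qquad z_b=v_a\,q^{c(b)}.
$$
The notation $\mu\prec\la$ means that $\mu\subset\la$ and $\la/\mu$ is a {\it horizontal strip}, that is, it has at most one box in each column of each component. The case $\mu=\la$ is allowed. We denote by $E_j(\la/\mu)$ the value of $E^{|\la|}_j$ on the numbers $z_b$, $b\in\la/\mu$.

\begin{definition}
\rm The integers $d_\la$ are defined recursively by
\begin{equation}
f_\la=\sum_{\mu\prec\la}d_\mu .
\label{d}
\end{equation}
\end{definition}

The Pieri rules and the identity $\sum_i(-1)^ie_ih_{k-i}=\delta_{k0}$ \cite{Mac}, applied to each component, give the explicit form
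$$
d_\la=\sum_\nu(-1)^{|\la|-|\nu|}f_\nu ,
$$
where the sum is over those $\nu\subset\la$ for which $\la/\nu$ has at most one box in each row of each component.

Assume for the moment that $\K$ is a field and that the parameters are {\it regular} in the sense of the Appendix. Then $H_n$ is semisimple, with irreducible modules $V_\la$, $\la\vdash n$. We put
$$
C_\mu=V_\mu/S_{|\mu|}V_\mu ,\qquad\mbox{so that}\quad C_\emptyset=\K .
$$
Since $S_{n,k+1}=S_{n,k}S_{n-k}$, the subspaces $F_k=S_{n,k}V_\la$ form a filtration
$$
V_\la=F_0\supset F_1\supset\dots\supset F_n\supset F_{n+1}=0.
$$
By Proposition \ref{pro:tri}, it is preserved by all the shuffles $S_{n,j}$.

\begin{proposition}
\label{pro:fil}
Let the parameters be regular, $\la\vdash n$ and $0\le k\le n$.
\begin{enumerate}
\item[\rm 1.] The operator $S_{n,k}$ induces a surjection
\begin{equation}
\bigoplus_{\mu\prec\la,\ |\mu|=n-k}C_\mu\ \longrightarrow\ F_k/F_{k+1}.
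\label{surj}
\end{equation}
On the image of $C_\mu$ the shuffle $S_{n,j}$ acts as the scalar $E_j(\la/\mu)$.
\item[\rm 2.] Suppose that $1+q^{n-k}z_b\ne0$ for every nonzero summand $C_\mu$ in {\rm(\ref{surj})} and every box $b\in\la/\mu$. Then {\rm(\ref{surj})} is bijective.
\end{enumerate}
\end{proposition}

\Proof Consider the subspace
$$
N=S_{n-k}V_\la+\sum_{n-k<i<n}(T_i-q)V_\la .
$$
It is compatible with the decomposition (\ref{branch}) of $V_\la$ into the summands $V_\mu\otimes V_{\la/\mu}$. By item iii) of the Appendix, the contribution of such a summand to $V_\la/N$ is $C_\mu$ if $\mu\prec\la$, and zero otherwise. Thus $V_\la/N$ is the left hand side of (\ref{surj}).

Lemma \ref{lem:sym} gives $S_{n,k}N=F_{k+1}$, so $S_{n,k}$ induces a surjection $V_\la/N\to F_k/F_{k+1}$. A symmetric polynomial in $X_{n-k+1},\dots,X_n$ acts on $V_\mu\otimes V_{\la/\mu}$ as its value on the numbers $z_b$, $b\in\la/\mu$. Claim 1 now follows from Proposition \ref{pro:tri}.

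We pass to Claim 2. Let $u\ne0$ be a linear form on $V_\la$ which vanishes on $N$ and on all summands of (\ref{branch}) except the one labelled by $\mu$. Such forms span $(V_\la/N)^*$. In the right module $V_\la^*$ we have $uS_{n-k}=0$ and $uT_i=qu$ for $i>n-k$. Hence Lemma \ref{lem:key}, applied to $\HH_l$ with $r=n-k$, gives
\begin{equation}
u\,S_l=[l-n+k]\,u\,(1+q^{n-k}X_l),\qquad n-k<l\le n.
\label{uS}
\end{equation}
The element $X_l$ commutes with $S_i$ for $i<l$. So we can use (\ref{uS}) successively for $l=n,n-1,\dots,n-k+1$, and we find
$$
u\,S_{n,k}=[k]!\prod_{b\in\la/\mu}(1+q^{n-k}z_b)\cdot u .
$$
The scalar factor is nonzero by assumption. Therefore every such $u$ vanishes on ${\rm Ker}\,S_{n,k}$, which means that ${\rm Ker}\,S_{n,k}\subset N$. Together with $S_{n,k}N=F_{k+1}$, this shows that the preimage of $F_{k+1}$ under $S_{n,k}$ is $N$. \qed

We can now drop the restrictions on the parameters.

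\begin{theorem}
\label{teo:main}
Let $\K$ be any commutative ring, let $q\in\K$ be invertible, and let $v_1,\dots,v_m\in\K$ be arbitrary. For $1\le j\le n$, the left multiplication by $S_{n,j}$ in $H_n$ has the characteristic polynomial
\begin{equation}
\prod_{\la\vdash n}\ \prod_{\mu\prec\la}\bigl(x-E_j(\la/\mu)\bigr)^{f_\la d_\mu}.
\label{char}
\end{equation}
If the parameters are regular, then
\begin{equation}
\det\,(x-S_{n,j})|_{V_\la}=\prod_{\mu\prec\la}\bigl(x-E_j(\la/\mu)\bigr)^{d_\mu}.
\label{charV}
\end{equation}
In particular, the eigenvalues of the 1-shuffle of type $B_n$ are given by {\rm(\ref{answer})}.
\end{theorem}

\Proof First let $\K={\mathbb Q}(q,v_1,\dots,v_m)$ be the field of rational functions. Then no factor $1+q^{n-k}z_b$ vanishes, and Proposition \ref{pro:fil} gives
$$
f_\la=\sum_{\mu\prec\la}\dim C_\mu
$$
for all $\la$ of all sizes. Comparing this with (\ref{d}), we get $\dim C_\mu=d_\mu$ by induction on $|\mu|$. In particular, $d_\mu\ge0$. This proves (\ref{charV}). It also proves (\ref{char}), since $V_\la$ enters the regular representation $f_\la$ times.

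By item i) of the Appendix, the characteristic polynomial in the regular representation has coefficients in $\Z[q^{\pm1},v_1,\dots,v_m]$ and is compatible with specialization. So (\ref{char}) holds for any $\K$. In the same way, the matrices (\ref{semi}) are defined at all regular values of the parameters, and (\ref{charV}) specializes to these values. \qed

\begin{remark}
\rm For $m=1$ and $v_1=0$ we have $S_n=Y_n$, and we recover the eigenvalues $[k]$ of \cite{L}. In type $B_2$ the eigenvalues of $S_2$ are
$$
(1+q)(1+Qq),\qquad 1+Qq,\qquad 1-q^2,\qquad 0,
$$
with multiplicities $1,2,1,4$. In type $B_3$ the eigenvalues of $S_3$ are $[3]+q^2(Q[a]-[3-a])$, $0\le a\le3$, with multiplicities $\binom3a$, together with those of the table
$$
\begin{array}{cccccccc}
1+Qq^3&1+Qq^2&1+Qq&1+Q&1-q^3&1-q^2&1-q&0\\ \hline
5&3&3&1&5&3&3&17
\end{array}
$$
whose second line gives the multiplicities. At $q=Q=1$ these eigenvalues merge into $6,4,2,0$ with multiplicities $1,3,15,29$. These are the numbers of signed permutations with $3,2,1,0$ fixed points, in agreement with \cite{BHR}.
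\end{remark}

\section{Diagonalizability and the walk on a polar space}
\label{sec:polar}

Different strips can give equal eigenvalues, so diagonalizability needs a separate argument.

\begin{proposition}
\label{pro:diag}
Let the parameters be regular. Suppose that the field $\K$ has a non-archimedean valuation with ${\rm val}(q)>0$ and ${\rm val}(v_a)\ge0$ for all $a$. Then $S_n$ is diagonalizable in every finite dimensional $H_n$-module.
\end{proposition}

\Proof It suffices to consider the modules $V_\la$, and we use induction on $n$. If $\la$ consists of a single column, then $\dim V_\la=1$ and there is nothing to prove. This covers $n=1$.

Otherwise, all boxes of $\la$ satisfy $c(b)>1-n$. By (\ref{E1}), for $\mu\ne\la$ the number $E_1(\la/\mu)-1$ has positive valuation, so that $E_1(\la/\mu)\ne0$. Claim 1 of Proposition \ref{pro:fil} now shows that $S_n$ is invertible on its image $F_1$. Hence
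$$
V_\la={\rm Ker}\,S_n\oplus F_1 .
$$
Relation (\ref{two}) with $j=1$ reads
$$
S_n\,S_n=S_n\,A,\qquad A=1+q^{n-1}X_n+q\,S_{n-1}.
$$
The operators $X_n$ and $S_{n-1}$ commute. The first of them is diagonal in the basis of tableaux, and the second is diagonalizable by induction. So $V_\la$ has a basis of eigenvectors of $A$. Their nonzero images under $S_n$ are eigenvectors of $S_n$, and they span $F_1$. \qed

In particular, the shuffle of type $B_n$ is diagonalizable if $q$ is an indeterminate and $Q$ is either another indeterminate or a nonnegative power of $q$.

Consider now a classical polar space of rank $n\ge2$ over the finite field ${\mathbb F}_q$. It consists of the totally isotropic (or totally singular) subspaces of a nondegenerate alternating, Hermitian or quadratic form of Witt index $n$. Each such subspace of dimension $n-1$ lies in $Q+1$ maximal ones, where $Q$ is one of the integers $1,q^{1/2},q,q^{3/2},q^2$. The number of points, that is, of one-dimensional subspaces, is $[n](1+Qq^{n-1})$.

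\begin{definition}
\rm The {\it move-to-front walk} is the following Markov chain on the complete flags $L=(L_1\subset\dots\subset L_n)$ of the polar space. Choose a point $\ell$ uniformly at random, and replace $L$ by the flag formed by the distinct members of the sequence
\begin{equation}
\ell,\quad \ell+(L_1\cap\ell^\perp),\quad\dots,\quad\ell+(L_n\cap\ell^\perp).
\label{proj}
\end{equation}
\end{definition}

The complete flags are the chambers of a building of type $B_n$ with a Weyl distance $\delta$ (cf.\ \cite{AB}). We label the reflections so that $s_i$ changes $L_{n-i}$. The Hecke algebra of type $B_n$ acts faithfully on the functions on flags by
$$
(T_w\,g)(L)=\sum_{\delta(L,L')=w}g(L').
$$
Let $\Delta_\la>0$ be the multiplicity of $V_\la$ in this module. It is the generic degree of $\la$, for which a product formula is known \cite{H,GP}.

\begin{corollary}
The transition operator of the move-to-front walk is diagonalizable over $\mathbb Q$. Each pair $\mu\prec\la\vdash n$ contributes to its spectrum the eigenvalue
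$$
\frac{E_1(\la/\mu)}{[n]\,(1+Qq^{n-1})}
$$
with multiplicity $\Delta_\la d_\mu$, and there are no other eigenvalues. The eigenvalue $1$ is simple, and the largest absolute value of the remaining ones is
$$
\max\Bigl\{\frac{[n-1]}{[n]}\,,\ \frac{q^{n-1}-1}{Qq^{n-1}+1}\Bigr\}.
$$
\end{corollary}

\Proof The flags beginning with $\ell$ form a residue of type $W_{n-1}$, and (\ref{proj}) is the projection of $L$ onto it. This projection is the only flag $L'$ of the residue for which $\delta(L,L')$ is the shortest element of its coset modulo $W_{n-1}$ \cite{AB}. So the transition operator is $S_n$ divided by the number of points.

The parameters $q$ and $(v_1,v_2)=(Q,-1)$ are regular in $\K={\mathbb Q}$. We apply Theorem \ref{teo:main}, and Proposition \ref{pro:diag} with the $p$-adic valuation, where $p$ is the characteristic of ${\mathbb F}_q$. This proves the first two assertions.

The diagram $\la=((n),\emptyset)$ corresponds to the constant functions and gives the eigenvalue $1$. The one-dimensional module with $\la=(\emptyset,(n))$ gives $E_1=[n](1-q^{n-1})$. For any other $\la$, each component has at most $n-1$ columns. Then the sum of $q^{c(b)}$ over the boxes of a horizontal strip in one component is at most $[n-1]$, and (\ref{answer}) yields
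$$
-q^{n-1}[n-1]\ \le\ E_1(\la/\mu)\ \le\ [n-1]\,(1+Qq^{n-1}).
$$
For $k<n$ the upper bound is immediate. For $k=n$ the strip contains the first box of $\la^{(2)}$, whose contribution $-q^{n-1}$ turns $[n]$ into $[n-1]$. The upper bound is attained at $\la=((n-1),(1))$, $\mu=\emptyset$, and $d_\emptyset=1$. \qed

\section{The $D_n$ series}
\label{sec:D}

In this Section $n\ge2$, $m=2$ and $(v_1,v_2)=(1,-1)$, so that $T_0^2=1$. The Hecke algebra $H^D_n$ of type $D_n$ is the subalgebra of $H_n$ generated by $T_1,\dots,T_{n-1}$ and $T_0T_1T_0$. We have $H_n=H_n^D\oplus T_0H_n^D$, and conjugation by $T_0$ acts on $H^D_n$ as the symmetry of the Coxeter diagram \cite{GP}.

Let $S^D_l$, $l\ge2$, be the sum of the standard basis elements over the shortest representatives of $D_l/D_{l-1}$, the group $D_1$ being trivial. Explicitly,
\begin{equation}
S_l^D=Y_l+(S_l-Y_l)\,T_0 .
\label{SD}
\end{equation}
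Denote by $f^+_\la$ the number of standard tableaux of shape $\la$ which have the entry $1$ in the first component. For $\la\ne\emptyset$ we define integers $d^+_\la$ by
\begin{equation}
f^+_\la=\epsilon_\la+\sum_{\emptyset\ne\mu\prec\la}d^+_\mu ,
\label{dplus}
\end{equation}
where $\epsilon_\la=1$ if $\la=((|\la|),\emptyset)$, and $\epsilon_\la=0$ otherwise.

\begin{theorem}
For any invertible $q$, the left multiplication by $S^D_n$ in $H^D_n$ has the characteristic polynomial
$$
\bigl(x-[n](1+q^{n-1})\bigr)\prod_{\la\vdash n}\ \prod_{\emptyset\ne\mu\prec\la}\bigl(x-E_1(\la/\mu)\bigr)^{f_\la d^+_\mu},
$$
where $E_1(\la/\mu)$ is given by {\rm(\ref{answer})} with $Q=1$.
\end{theorem}

\Proof By specialization we may assume that $\K={\mathbb Q}(q)$, so the parameters are regular. The symmetry of the diagram permutes the shortest coset representatives. Hence $T_0$ commutes with $S^D_l$.

Let $V_\la^+\subset V_\la$ be the subspace fixed by $T_0$. Its dimension is $f_\la^+$. It is preserved by $S^D_l$, and (\ref{SD}) shows that $S^D_l=S_l$ on it. It is also preserved by $S_1=1+T_0$, by all the $X_i$, and by the $T_i$ with $i\ge2$. The map $h\mapsto(1+T_0)h$ commutes with the left multiplication by $S^D_n$ and identifies $H^D_n$ with
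$$
(1+T_0)H_n\ \cong\ \bigoplus_{\la\vdash n}(V_\la^+)^{\oplus f_\la}.
$$
So we have to find the spectrum of $S_n$ on $V^+_\la$.

Put $F^+_k=S_{n,k}V^+_\la$. By Proposition \ref{pro:tri}, this filtration is preserved by $S_n$. For $k<n$, the decomposition (\ref{branch}) restricts to $V^+_\la=\bigoplus_\mu V^+_\mu\otimes V_{\la/\mu}$. The proof of Claim 1 of Proposition \ref{pro:fil} then gives a surjection
\begin{equation}
\bigoplus_{\mu\prec\la,\ |\mu|=n-k}C^+_\mu\ \longrightarrow\ F^+_k/F^+_{k+1},\qquad C^+_\mu=V^+_\mu/S_{|\mu|}V^+_\mu ,
\label{surjD}
\end{equation}
and $S_n$ acts on the image of $C^+_\mu$ as $E_1(\la/\mu)$.

We claim that (\ref{surjD}) is bijective. For $k=n-1$ this is clear, since $S_1=2$ on $V^+_\mu$ and so $C^+_\mu=0$. Let $k\le n-2$. We repeat the proof of Claim 2, extending linear forms from $V^+_\la$ to $V_\la$ by zero on the other eigenspace of $T_0$. The last term of (\ref{key}) vanishes on $V^+_\la$, because $T_{n-k},\dots,T_{n-1}$ preserve this subspace. Thus (\ref{uS}) holds on $V^+_\la$.

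It remains to check that $1+q^{|\mu|}z_b\ne0$. A box $b$ of the strip in row $r$ has $r-1$ boxes of $\mu$ above it, so $c(b)\ge1-r\ge-|\mu|$. The equality $z_b=-q^{-|\mu|}$ therefore forces $b$ and all boxes of $\mu$ to lie in the second component. In that case $V^+_\mu=0$. This proves the claim.

Finally, $S_{n,n}=\sum_{w\in W_n}T_w$ is a nonzero multiple of the projector onto the representation $T_0\mapsto1$, $T_i\mapsto q$. So $\dim F^+_n=\epsilon_\la$, and $S_n$ acts on $F_n^+$ as $[n](1+q^{n-1})$. Counting dimensions and comparing with (\ref{dplus}), we get $\dim C^+_\mu=d^+_\mu$. The theorem follows. \qed

\section{Deformation of the cyclotomic shuffle}
\label{sec:cyc}

We return to arbitrary $m$. Given a polynomial $P$, we put
$$
U_n(P)=Y_n\,P(X_n),\qquad U_0(P)=0.
$$
Take $P=1+x+\dots+x^{m-1}$ and $q=1$, and let the $v_a$ be the $m$-th roots of unity. Then $H_n$ is the group algebra of $G(m,1,n)$, and $U_n(P)$ is the shuffle of \cite{OP}: the top card is rotated in one of $m$ ways and inserted at an arbitrary place. So $U_n(P)$ is a deformation of that shuffle for every $m$. Such a deformation is not unique, and for $m=2$ this one differs in general from $S_n$.

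Its spectrum is expressed through the Hall-Littlewood symmetrization (cf.\ \cite{Mac})
$$
\Phi_P(z_1,\dots,z_k)=\sum_{i=1}^kP(z_i)\prod_{j\ne i}\frac{qz_i-z_j}{z_i-z_j}\,,
$$
which is a symmetric polynomial in the $z_i$.

\begin{theorem}
For any $\K$, $q$ and $v_1,\dots,v_m$ as in Theorem {\rm\ref{teo:main}}, the left multiplication by $U_n(P)$ in $H_n$ has the characteristic polynomial
$$
\prod_{\la\vdash n}\ \prod_{\mu\prec\la}\Bigl(x-\Phi_P\bigl(z_b:\,b\in\la/\mu\bigr)\Bigr)^{f_\la d_\mu}.
$$
\end{theorem}

\Proof We may treat $q$, the $v_a$ and the coefficients of $P$ as indeterminates. The endomorphism of $\HH_n$ which kills $T_0$ and fixes the other generators sends $S_l$ to $Y_l$. Hence Lemmas \ref{lem:sym} and \ref{lem:key} hold for $Y_n$ and $Y_{n,k}=Y_n\cdots Y_{n-k+1}$, with the term containing $X_n$ omitted. Here $Y_0=0$.

As in Proposition \ref{pro:fil}, the operator $Y_{n,k}$ induces a map
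$$
\bigoplus_{\mu\prec\la,\ |\mu|=n-k}V_\mu/Y_{|\mu|}V_\mu\ \longrightarrow\ Y_{n,k}V_\la/Y_{n,k+1}V_\la .
$$
It is bijective, since the scalar factor in the proof of Claim 2 is now $[k]!$. By (\ref{d}), the summands have dimensions $d_\mu$. It therefore suffices to show that
\begin{equation}
U_n(P)\,Y_{n,k}-Y_{n,k}\,\Phi_P(X_{n-k+1},\dots,X_n)\ \in\ Y_{n,k+1}\HH_n .
\label{triU}
\end{equation}

This is evident for $k=0$ and for $n=1$. For $n\ge2$ we use $Y_n=1+Y_{n-1}T_{n-1}$, the equality $Y_nY_{n-1}T_{n-1}=q\,Y_nY_{n-1}$, and the Bernstein relation
$$
P(X_n)\,T_{n-1}=T_{n-1}\,P(X_{n-1})+(q-1)X_n\,\frac{P(X_n)-P(X_{n-1})}{X_n-X_{n-1}}\,.
$$
Together they give
\begin{equation}
U_n(P)\,Y_n=Y_n\bigl(P(X_n)+U_{n-1}(P_{X_n})\bigr),
\label{stepU}
\end{equation}
where
$$
P_z(x)=P(x)\,\frac{qx-z}{x-z}+P(z)\,\frac{(q-1)z}{z-x}
$$
is a polynomial in $x$ and $z$. On the other hand,
\begin{equation}
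\Phi_P(z_1,\dots,z_{k-1},z)=P(z)+\Phi_{P_z}(z_1,\dots,z_{k-1}).
\label{recPhi}
\end{equation}
Indeed, the coefficients of $P(z_i)$ on the two sides are visibly equal. For the coefficient of $P(z)$ we need
$$
\prod_{j<k}\frac{qz-z_j}{z-z_j}=1+\sum_{i<k}\frac{(q-1)z}{z-z_i}\prod_{j<k,\ j\ne i}\frac{qz_i-z_j}{z_i-z_j}\,.
$$
Both sides are bounded at $z=\infty$, have the same simple poles and residues, and equal $1$ at $z=0$. So they coincide.

Now multiply (\ref{stepU}) on the right by $Y_{n-1,k-1}$. Since $X_n$ commutes with $\HH_{n-1}$, it can be treated as a scalar in the induction hypothesis for $U_{n-1}(P_{X_n})$. Then (\ref{triU}) follows from (\ref{recPhi}) by induction on $k$. \qed

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we state the facts on the cyclotomic Hecke algebras $H_n$ which were used above. They are due to Hoefsmit \cite{H} for $m=2$, and to Ariki and Koike \cite{AK,A} in general. We call parameters $q,v_1,\dots,v_m$ in a field $\K$ {\it regular} if they are nonzero, $q\ne1$, $[n]!\ne0$, and $v_a\ne q^cv_{a'}$ for $a\ne a'$ and $|c|<n$.

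\begin{enumerate}
\item[i)] Over $\Z[q^{\pm1},v_1,\dots,v_m]$, the algebra $H_n$ is a free module of rank $m^nn!$.

\item[ii)] For regular parameters $H_n$ is split semisimple. Its irreducible modules $V_\la$ are labelled by $\la\vdash n$, and $V_\la$ has a basis $w_t$ labelled by the standard tableaux of shape $\la$. Write $z_i(t)=z_b$, where $b$ is the box of $t$ containing $i$. Then $X_iw_t=z_i(t)w_t$, and for $i\ge1$
\begin{equation}
T_iw_t=\alpha_i(t)\,w_t+(1+\alpha_i(t))\,w_{s_it},\qquad \alpha_i(t)=\frac{(q-1)\,z_{i+1}(t)}{z_{i+1}(t)-z_i(t)}\,,
\label{semi}
\end{equation}
where $w_{s_it}=0$ if $s_it$ is not standard. We have $\alpha_i(t)=q$ exactly when $i$ and $i+1$ lie in the same row of a component, and $\alpha_i(t)=-1$ exactly when they lie in the same column.

\item[iii)] Sorting the tableaux by the shape occupied by $1,\dots,n-k$, we get
\begin{equation}
V_\la=\bigoplus_{\mu\subset\la,\ |\mu|=n-k}V_\mu\otimes V_{\la/\mu}.
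\label{branch}
\end{equation}
The algebra $\HH_{n-k}$ acts on the first factor. The elements $T_i$ and $X_i$ with $i>n-k$ act on the second factor, which has a basis of skew tableaux. The space
$$
V_{\la/\mu}\Big/\sum_{n-k<i<n}(T_i-q)V_{\la/\mu}
$$
has dimension $1$ if $\mu\prec\la$, and is zero otherwise.
\end{enumerate}

The last assertion is a form of the Pieri rule, and it can be read off from (\ref{semi}). The Hecke algebra of type $A_{k-1}$ is semisimple, so we may count instead the vectors $\sum_t\gamma_tw_t$ on which all the $T_i$ with $i>n-k$ act as $q$. Since $\alpha_i(t)+\alpha_i(s_it)=q-1$, this condition means that $\gamma_t=\gamma_{s_it}$ whenever $s_it$ is standard, and that $\gamma_t=0$ whenever $i$ and $i+1$ lie in the same column of $t$. Any two standard tableaux of a skew shape are connected by such transpositions, so all the $\gamma_t$ are equal. If the shape has two vertically adjacent boxes, they carry consecutive entries in some standard tableau, and all the $\gamma_t$ vanish. Otherwise the shape is a horizontal strip, and $\sum_tw_t$ satisfies the condition.

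\end{document}
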